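\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}

\title{Destroying Rigidity in the Plane: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cong, Xu and Zhao classified the complexity of deleting a cheapest set of
edges or vertices so that a graph ceases to be rigid, or globally rigid,
in the plane. With unit costs, destroying rigidity by deleting edges is
NP-hard and the other three problems are polynomial. With weights, all
four are NP-hard. We give a short proof of the whole classification. A
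single algorithm solves the three tractable problems: it guesses a bounded
number of vertices and edges and computes a minimum cut. A single
reduction from \textsc{Clique} gives all the hardness results, and its
analysis rests on 1-extensions and a count of linear equations.
\end{abstract}

\section{Introduction}

How many bars or joints must fail before a planar structure loses its
shape? To make this precise, place the vertices of a graph $G=(V,E)$ in the
plane by a map $p:V\to\mathbb R^2$ that is \emph{generic}, meaning that
its coordinates are algebraically independent over $\mathbb Q$. The graph
is \emph{globally rigid} if, for each such $p$, every placement with the
same edge lengths as $p$ is congruent to $p$. It is \emph{rigid} if this
holds for the placements in some neighbourhood of $p$. Choosing one of
the two properties, and choosing whether to delete edges or vertices,
gives four minimum deletion problems.

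\paragraph*{Previous work and open problems.}
Jord\'an and Whiteley \cite{JW} asked whether robustness of these
properties under a given number of deletions can be tested efficiently.
The case of edge deletion and rigidity also appears in EGRES Open
\cite{EGRES}. Cong, Xu and Zhao \cite{CXZ} answered these questions in the
plane, and theirs is the only earlier proof known to us.

They treat the three tractable problems separately. The first is solved by
an exact cut formula. The second uses a substitution lemma and Razgon's
enumeration of important separators \cite{Razgon}, and the third is
reduced to the second. For hardness they start from minimum $k$-cut and
attach cubic trees to a cone. They compute the rank of the resulting graph
by verifying the sparsity inequalities, and they prove its 3-connectivity
and redundant rigidity by further arguments.

\paragraph*{Our results.}
We give simpler proofs of both main theorems of \cite{CXZ}.

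\begin{theorem}[Unit-cost deletion, \cite{CXZ}]\label{thm:unit}
For finite simple graphs, the following hold.
\begin{itemize}
\item It is NP-hard to find a smallest edge set whose deletion destroys
rigidity, even if the input is rigid.
\item A deterministic polynomial-time algorithm finds a smallest vertex
set whose deletion destroys rigidity.
\item Deterministic polynomial-time algorithms find a smallest edge set,
and a smallest vertex set, whose deletion destroys global rigidity.
\end{itemize}
\end{theorem}

\begin{theorem}[Weighted deletion, \cite{CXZ}]\label{thm:weighted}
In each of the four problems, it is NP-hard to decide whether some
deletion within a given integer budget destroys the property. This holds
even if the input $G$ is simple and globally rigid and the costs are
positive integers, at most $|V(G)|+|E(G)|+1$, with at most two distinct
values.
\end{theorem}

Two observations shorten the proof. First, an infinitesimal motion that
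fixes a rigid component can be cut off: any smaller part of the moving
side still moves once its boundary is deleted. This works for vertices and
edges alike, so one algorithm suffices, with no cut formula, substitution
lemma or enumeration theorem. Second, a cubic tree can be grown by
1-extensions from an edge between \emph{any} two of its leaves. Each tree
can therefore stand in for an arbitrary missing edge, for both properties
at once, and no rank or connectivity calculation is needed. We reduce
directly from \textsc{Clique} so that the missing edges are easy to name.

Several ingredients are borrowed. From \cite{CXZ} we take the plan of
applying a component count to the graph left by an optimum and then
searching among nearly minimum cuts. We also take their three gadgets:
cubic trees, degree-three vertices that represent edges, and protecting
cliques. The count goes back to Lov\'asz and Yemini \cite{LY}, and its
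mixed vertex--edge form to Jackson and Jord\'an \cite{JJ09}. Shrinking one
side of a cut is the idea behind Marx's important separators \cite{Marx},
and Lemma~\ref{lem:excess} is an elementary variant of Razgon's
bounded-excess theorem \cite{Razgon}; see also \cite{BCW}. Equalizing the
degrees in a \textsc{Clique} instance is familiar from hardness proofs for
$k$-cut \cite{Downey,Li}. Everything we need from these ingredients is
proved below. Our algorithm has a large exponent, and we do not recover
the cut formula of \cite{CXZ} or the better running time it gives.

\paragraph*{Organization.}
Section~\ref{sec:prelim} collects classical facts about rigidity.
Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:hard}
the reduction.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple, except that parallel edges, which affect neither
property, may appear in intermediate steps of Section~\ref{sec:hard}. A
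\emph{separator} is a vertex set whose deletion leaves a disconnected
graph. An edge \emph{meets} a vertex set if it has at least one end there.

Fix a generic placement $p$ of all vertices under consideration. An
(infinitesimal) \emph{motion} of $G=(V,E)$ is a map $q:V\to\mathbb R^2$
with
\[
\langle p(u)-p(v),\,q(u)-q(v)\rangle=0\qquad\text{for all }uv\in E.
\]
It is \emph{trivial} if $q(v)=Rp(v)+c$ for a skew-symmetric matrix $R$ and
a vector $c$. On two or more vertices the trivial motions form a space of
dimension three, and each is determined by its values at any two vertices.
In particular, a nonzero motion that vanishes at two vertices is
nontrivial. An edge set is \emph{sparse} if every vertex set $Z$ with
$|Z|\geq2$ spans at most $2|Z|-3$ of its edges.

\begin{theorem}[Rigidity in the plane, \cite{AR,Laman}]\label{thm:laman}
A graph is rigid if and only if all its motions are trivial. On $n\geq2$
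vertices, this is equivalent to containing a sparse set of $2n-3$ edges.
\end{theorem}

Hence rigid graphs are connected, and the union of two rigid graphs with
two common vertices is rigid. A \emph{rigid component} is a maximal vertex
set that induces a rigid subgraph. Each edge lies in exactly one rigid
component. We recall the proof of a standard inequality.

\begin{lemma}[Rigid components, \cite{LY}]\label{lem:components}
If a graph on $n\geq2$ vertices has no isolated vertex, its rigid
components $B$ satisfy $\sum_B(2|B|-3)\leq2n-3$.
\end{lemma}

\begin{proof}
In each $B$ choose a sparse set $J_B$ of $2|B|-3$ edges. These sets are
disjoint, so it suffices to show that their union is sparse. Otherwise,
let $Z$ be a minimal vertex set violating sparsity. Any $2|Z|-3$ of the
chosen edges inside $Z$ form a sparse set, so $Z$ lies in a rigid
component $B$. Then all chosen edges inside $Z$ belong to $J_B$, a
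contradiction.
\end{proof}

\begin{theorem}[Global rigidity in the plane, \cite{Hendrickson,Connelly,JJ05}]
\label{thm:global}
Complete graphs are globally rigid, and no other graph on at most three
vertices is. A graph $G$ on four or more vertices is globally rigid
exactly when it is 3-connected and $G-e$ is rigid for every edge $e$.
\end{theorem}

Both properties can therefore be tested deterministically in polynomial
time, using the pebble game \cite{JH} for rigidity.

A \emph{1-extension} subdivides an edge $uv$ and joins the new vertex to a
third vertex $w\notin\{u,v\}$.

\begin{lemma}[1-extension, \cite{Connelly,JJ05}; see {\cite[Lemma~2.9]{CJJT}}]
\label{lem:extension}
On graphs with at least four vertices, 1-extensions preserve rigidity and
preserve global rigidity.
\end{lemma}

Adding edges preserves both properties too. So the lemma remains true when
$uv$ has a parallel copy, and it also covers the addition of a vertex with
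at least three neighbours.

\section{Algorithms}\label{sec:alg}

Let $\PP$ denote rigidity or global rigidity. In this section we delete
vertices to destroy either property, or edges to destroy global rigidity.
The \emph{objects} are the vertices or the edges of the input $G$,
accordingly. A \emph{solution} is a set $X$ of objects such that $G-X$
lacks $\PP$. We show that some optimum consists of a minimum cut in a
slightly modified graph and at most six further objects.

\subsection{A component count}

\begin{lemma}\label{lem:count}
Let $H$ be a graph on $n\geq2$ vertices, none isolated. There are a rigid
component $B$ and a set $U\subsetneq B$ such that $2|U|+|D|\leq5$, where
$D$ is the set of edges between $B\setminus U$ and $V(H)\setminus B$.
\end{lemma}

\begin{proof}
Let $\BB$ consist of all rigid components with at least three vertices,
together with a minimal family of two-vertex components covering the
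remaining vertices. The components outside $\BB$ are single edges; let
$\ell$ be their number. For $B\in\BB$, let $U_B$ be the set of vertices
that $B$ shares with other members of $\BB$, and let $D_B$ be the set of
edges between $B\setminus U_B$ and $V(H)\setminus B$.

Every vertex contributes at least two to $\sum_{B\in\BB}(2|B|-|U_B|)$. An
edge of $D_B$ lies in no member of $\BB$, and each edge belongs to at most
two of the sets $D_B$, so $\sum_{B\in\BB}|D_B|\leq2\ell$.
Lemma~\ref{lem:components} now gives
\[
2n>\ell+\sum_{B\in\BB}(2|B|-3)
\geq2n+\sum_{B\in\BB}\Bigl(|U_B|+\tfrac12|D_B|-3\Bigr).
\]
Some term of the last sum is negative, that is, $2|U_B|+|D_B|\leq5$.
Finally, $U_B\neq B$: if $|B|\geq3$ this follows from $|U_B|\leq2$, and if
$|B|=2$ it follows from the minimality in the choice of $\BB$.
\end{proof}

\subsection{Shrinking the moving side}

\begin{lemma}\label{lem:shrink}
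Let $H$ lack $\PP$. There are a partition $V(H)=A\cup B$, a vertex
$t\in A$ and a set $U\subsetneq B$ such that the following hold, where $D$
is the set of edges between $A$ and $B\setminus U$.
\begin{enumerate}
\item[(a)] $|U|\leq2$ and $|U|+|D|\leq6$.
\item[(b)] Let $t\in W\subseteq A$, and let $H'$ be a graph on at least
$|V(H)|$ vertices with $W\cup B\subseteq V(H')$. If every edge of $H'$
that meets $W$ is an edge of $H[W\cup B]$, then $H'$ lacks $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $H$ has a separator $U$ that is empty if $\PP$ is
rigidity, or has size at most two if $\PP$ is global rigidity. Let $A$ be
the vertex set of a component of $H-U$, and take any $t\in A$. Then
$D=\emptyset$, and $U$ separates $W$ from $B\setminus U$ in $H'$. So $H'$
lacks $\PP$.

Assume there is no such separator. For rigidity, put $H_0=H$. For global
rigidity, $H$ is noncomplete and hence 3-connected, so
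Theorem~\ref{thm:global} gives an edge $e$ for which $H_0=H-e$ is
nonrigid. In both cases $H_0$ is nonrigid and has no isolated vertex.
Apply Lemma~\ref{lem:count} to $H_0$ to obtain $B$ and $U$. Restoring $e$
adds at most one edge to $D$, so (a) holds.

Take a nontrivial motion $q$ of $H_0$. Since $H_0[B]$ is rigid, we can
subtract a trivial motion and assume that $q=0$ on $B$. Choose $t$ with
$q(t)\neq0$. Given $W$ and $H'$ as in (b), define $q'$ on $V(H')$ by
$q'=q$ on $W$ and $q'=0$ elsewhere. As $q'$ agrees with $q$ on $W\cup B$,
it satisfies the equation of every edge of $H'$, except possibly $e$. It
is nontrivial, because $q'(t)\neq0$ and $q'$ vanishes on $B$, where
$|B|\geq2$. For rigidity we are done. For global rigidity, $H'$ has at
least four vertices and $H'-e$ is nonrigid, so Theorem~\ref{thm:global}
applies.
\end{proof}

\subsection{Cuts of bounded excess}

Fix a graph $G'$ and distinct vertices $s,t$. For $W\subseteq V(G')$, let
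$\partial W$ be the set of neighbours of $W$ outside $W$ if the objects
are vertices, and the set of edges leaving $W$ if they are edges. Call $W$
\emph{admissible} if $t\in W$ and $s\notin W\cup\partial W$.

For $S\subseteq V(G')$, consider minimizing $|\partial W|$ over the
admissible sets disjoint from $S$, when there are any. These sets are
closed under union and intersection, and $|\partial W|$ is submodular.
Hence one minimizer, denoted $W_S$, is contained in all the others. It is
the $t$-side of the minimum $s$--$t$ cut closest to $t$, after $S$ is
joined to $s$ (for vertex cuts) or identified with $s$ (for edge cuts).
One maximum-flow computation finds it \cite{FF,EK}.

\begin{lemma}\label{lem:excess}
Let $A$ be admissible, and suppose that $|\partial W|\geq|\partial A|-c$
for all admissible $W$. Then some set $S$ of at most $c$ vertices
satisfies $W_S\subseteq A$ and $|\partial W_S|\leq|\partial A|$.
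\end{lemma}

\begin{proof}
Start with $S=\emptyset$. While $W_S\not\subseteq A$, add a vertex of
$W_S\setminus A$ to $S$. This vertex lies in every current minimizer, so
the minimum strictly increases. The minimum starts at $|\partial A|-c$ or
more. It never exceeds $|\partial A|$, since $A$ stays disjoint from $S$.
So there are at most $c$ steps.
\end{proof}

\subsection{One algorithm for three problems}

Enumerate all sets $U$ of at most two vertices and $D$ of at most six
edges, and put $G'=G-D-U$. Enumerate distinct $s,t\in V(G')$, a set
$S\subseteq V(G')$ of at most six vertices, and a set $Y$ of at most six
objects. Whenever $W_S$ exists, test whether $Y\cup\partial W_S$ is a
solution, where $\partial$ is taken in $G'$. Output a smallest solution
found, or report that there is none. This takes deterministic polynomial
time, so the next proposition proves the last two items of
Theorem~\ref{thm:unit}.

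\begin{proposition}
If a solution exists, the algorithm finds one of minimum size.
\end{proposition}

\begin{proof}
Let $X$ be an optimum, and put $k=|X|$ and $H=G-X$. Take $A,B,t,U,D$ from
Lemma~\ref{lem:shrink}, choose $s\in B\setminus U$, and put $G'=G-D-U$. No
edge of $H-D-U$ leaves $A$. Hence $\partial A\subseteq X$, and $A$ is
admissible. We claim that
\begin{equation}\label{eq:lower}
|\partial W|\geq k-6\qquad\text{for every admissible }W.
\end{equation}
For edge deletion, $U$ separates $s$ from $t$ in $G-(D\cup\partial W)$. As
$|U|\leq2$, the set $D\cup\partial W$ is a solution, which
gives~\eqref{eq:lower}. For vertex deletion, $G$ is noncomplete and each
of its separators is a solution, so its vertex connectivity is at least
$k$. Removing a vertex or an edge lowers the connectivity by at most one.
Thus $G'$ has connectivity at least $k-6$, and $\partial W$ is a separator
of $G'$. This proves the claim.

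By~\eqref{eq:lower}, the set $Y=X\setminus\partial A$ has at most six
elements, and Lemma~\ref{lem:excess} applies with $c=6$. The algorithm
therefore tests a set $X'=Y\cup\partial W$ with $t\in W\subseteq A$ and
$|\partial W|\leq|\partial A|$. In particular, $|X'|\leq k$.

It remains to check that $H'=G-X'$ satisfies the hypotheses of
Lemma~\ref{lem:shrink}(b). It has at least $|V(H)|$ vertices. Since
$\partial W$ was deleted, an edge $f$ of $H'$ that meets $W$ lies inside
$W$, or ends in $U$, or belongs to $D$. In each case both ends of $f$ are
in $W\cup B$.
\begin{itemize}
\item For edge deletion, $f\notin\partial A$ in all three cases, and
$f\notin Y$. So $f\notin X$, and $f$ is an edge of $H$.
\item For vertex deletion, $f$ is an edge of $H$ because $H$ is induced.
Moreover $W\cup B\subseteq V(H')$: we have $Y\subseteq X$, and
$\partial W$ misses $B$ because $G'$ has no edge from $A$ to $B$.
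\end{itemize}
Thus $H'$ lacks $\PP$, and $X'$ is an optimum.
\end{proof}

For edge deletion destroying rigidity, the step that fails
is~\eqref{eq:lower}, since a rigid graph may have a separator of size two.

\section{Hardness}\label{sec:hard}

We reduce from the NP-complete problem \textsc{Clique} \cite{Karp}. The
budget will allow $k$ vertices to be isolated precisely when they form a
clique. These vertices then have $2k$ degrees of freedom, and a suitable
number of trees makes up for any smaller loss.

\subsection{The tree construction}

Let $H$ be a graph on $N\geq4$ vertices. Fix a tree whose leaves are the
vertices of $H$ and whose inner vertices are new and have degree three. It
has $N-2$ inner vertices and $2N-3$ edges. Let $Q_h(H)$ be the union of
$H$ and $h$ copies of this tree that share only their leaves. We use the
same trees for all graphs on the vertex set $V(H)$.

\begin{lemma}\label{lem:tree}
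If $H$ can be given property $\PP$ by adding at most $h$ edges, then
$Q_h(H)$ has $\PP$.
\end{lemma}

\begin{proof}
Allowing parallel edges, assume that exactly $h$ edges
$u_1v_1,\ldots,u_hv_h$ are added. In the $j$th tree, repeatedly delete a
leaf other than $u_j,v_j$ and suppress its neighbour, which now has degree
two. This reduces the tree to the edge $u_jv_j$. Each reverse step
subdivides an edge of the current tree and joins the new vertex to a
vertex of $H$ outside that tree. So $Q_h(H)$ arises from
$H+u_1v_1+\dots+u_hv_h$ by 1-extensions, and Lemma~\ref{lem:extension}
applies.
\end{proof}

\subsection{The base graph}

Let $(\Gamma,k)$ be an instance of \textsc{Clique} with $n$ vertices,
where $2\leq k\leq n$. Put
\[
M=(k+1)(n+1),\qquad b=kM-\binom k2.
\]
Take $\Gamma$ and a disjoint complete graph $K$ on $M+1$ vertices, one of
which is called $a$. Form $H$ by joining each $v\in V(\Gamma)$ to
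$M-d_\Gamma(v)\geq3$ vertices of $K-a$. Then $H$ is globally rigid by
Lemma~\ref{lem:extension}. Call the edges of $H$ that meet $V(\Gamma)$
\emph{cheap}; none of them meets $a$. Every vertex of $\Gamma$ has degree
$M$ in $H$. Hence a $k$-set $S\subseteq V(\Gamma)$ is met by
$kM-|E(\Gamma[S])|\geq b$ edges, with equality exactly when $S$ is a
clique.

\begin{lemma}\label{lem:base}
Suppose $\Gamma$ has no $k$-clique, and let $F$ be a set of at most $b$
cheap edges. Then $H-F$ can be made globally rigid by adding at most $2k$
edges, and rigid by adding at most $2k-1$.
\end{lemma}

\begin{proof}
Call $v\in V(\Gamma)$ \emph{weak} if it has at most two neighbours in $K$
in the graph $H-F$. A weak vertex has lost at least $M-n-1=k(n+1)$ edges
to $K$. As $(k+1)\cdot k(n+1)=kM>b$, some $k$-set $S\subseteq V(\Gamma)$
contains all weak vertices. By Lemma~\ref{lem:extension}, $H-F-S$ is
globally rigid. Since $S$ is not a clique, some edge $f$ of $H-F$ meets
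$S$.

Order $S$ as $s_1,\ldots,s_k$ and choose distinct
$x,y\in V(H)\setminus(S\cup\{a\})$ so that $f$ joins two consecutive terms
of $x,s_1,\ldots,s_k,y$. Add a new edge $xy$ to $H-F-S$. By $k$ successive
1-extensions with third vertex $a$, turn it into the path
$xs_1\cdots s_ky$. The result is a globally rigid graph $J$ on $V(H)$.
Exactly $2k+1$ edges of $J$ meet $S$, and $f$ is one of them. All other
edges of $J$ lie in $H-F$, so at most $2k$ edges of $J$ are missing from
$H-F$. One of the missing edges is $as_1$, and $J-as_1$ is rigid by
Theorem~\ref{thm:global}.
\end{proof}

\subsection{Weighted edge and vertex deletion}

Let $h=2k-1$ if $\PP$ is rigidity, and $h=2k$ if $\PP$ is global rigidity.
For edge deletion we use $G=Q_h(H)$. For vertex deletion we use the graph
$G^*$ obtained from $G$ by a 1-extension on every cheap edge, with third
vertex $a$; the new vertices are called cheap. For a set $F$ of cheap
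edges, let $F^*$ be the corresponding set of cheap vertices. Both $G$ and
$G^*$ are simple and of polynomial size. They are globally rigid by
Lemmas~\ref{lem:tree} and~\ref{lem:extension}.

\begin{proposition}\label{prop:reduction}
If $\Gamma$ has no $k$-clique, then $G-F$ and $G^*-F^*$ have $\PP$ for
every set $F$ of at most $b$ cheap edges. If $\Gamma$ has a $k$-clique,
then both lack $\PP$ for some set $F$ of $b$ cheap edges.
\end{proposition}

\begin{proof}
In the first case, $G-F=Q_h(H-F)$ has $\PP$ by Lemmas~\ref{lem:base}
and~\ref{lem:tree}. So does $G^*-F^*$, which arises from $G-F$ by
1-extensions.

In the second case, let $S$ be a $k$-clique of $\Gamma$, and let $F$
consist of the $b$ edges of $H$ that meet $S$. Let $A$ consist of $S$ and
the inner vertices of all the trees, so $|A|=k+h(N-2)$ with $N=|V(H)|$. In
both $G-F$ and $G^*-F^*$, only tree edges meet $A$. The motions that
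vanish outside $A$ are therefore described by
\[
h(2N-3)=2|A|-(2k-h)
\]
homogeneous linear equations in $2|A|$ unknowns. If $h=2k-1$, there is a
nonzero solution. It vanishes on $K$ and so is nontrivial, and neither
graph is rigid. If $h=2k$, the same holds after one tree edge is removed.
By Theorem~\ref{thm:global}, neither graph is globally rigid.
\end{proof}

Give cheap objects cost $1$ and all others cost $b+1$, and set the budget
to $b$. Only cheap objects can then be deleted, and
$b\leq|E(H)|\leq|E(G)|\leq|E(G^*)|$. Proposition~\ref{prop:reduction} now
proves Theorem~\ref{thm:weighted}.

\subsection{Unit costs by protecting expensive edges}

Let $\PP$ be rigidity, so $G=Q_{2k-1}(H)$. Enlarge each edge $uv$ of $G$
that is not cheap to a clique on $2b+2$ vertices, called its \emph{block},
using $2b$ new vertices of its own. The resulting graph $\widehat G$ is
simple and has polynomial size.

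Let $X$ be any set of at most $b$ edges of $\widehat G$, and let $F$ be
the set of cheap edges in $X$. In each block, some two vertices are
incident with no deleted edge of that block. What remains of the block is
thus spanned by triangles on a common edge, and is rigid. Consequently
every motion of $\widehat G-X$ is trivial on each block and restricts to a
motion of $G-F$. Conversely, a motion of $G-F$ is trivial on each
protected edge $uv$, so it extends in exactly one way to a motion that is
trivial on every block. The two spaces of motions have the same dimension,
and hence
\[
\widehat G-X\text{ is rigid}\quad\Longleftrightarrow\quad
G-F\text{ is rigid}.
\]
Taking $X=\emptyset$ shows that $\widehat G$ is rigid. By
Proposition~\ref{prop:reduction}, it can be made nonrigid by deleting at
most $b$ edges if and only if $\Gamma$ has a $k$-clique. This proves the
first item of Theorem~\ref{thm:unit}.

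\section*{AI disclosure}
The arguments and text of this note were produced by an AI model, starting
from \cite{CXZ}.

\end{document}
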